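\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem*{ThA}{Moduli Theorem}
\newtheorem*{ThB}{Classification Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\ev}{{\bar 0}}
\newcommand{\od}{{\bar 1}}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fe}{\mathfrak e}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fv}{\mathfrak v}
\newcommand{\ft}{\mathfrak t}
\newcommand{\gl}{\mathfrak{gl}}
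\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\osp}{\mathfrak{osp}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title{Maximal $0$-subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the Sylow theory of complex algebraic supergroups, the role of $p$-groups is played by the so-called $0$-groups. Serganova, Sherman, and Vaintrob expected that a quasireductive supergroup has only finitely many conjugacy classes of maximal $0$-subgroups. We disprove this. For $\GL(m|n)$ with $m\geqslant n$, we show that the number of classes is finite if $n\leqslant2$ and uncountable if $n\geqslant3$, with at most eight exceptions. We also classify the irreducible maximal $0$-subgroups of all general linear supergroups, in terms of cubic Dirac operators and of point configurations in projective space. In $\GL(n|n)$, they form infinitely many classes precisely when $n$ is even and has at least five prime factors, counted with multiplicity.
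\end{abstract}

\maketitle

\section{Introduction}

The maximal $p$-subgroups of a finite group are its Sylow subgroups, and they form a single conjugacy class. For supergroups, only a part of this statement survives. Let $G$ be a complex algebraic supergroup which is \emph{quasireductive}, meaning that its underlying group $G_0$ has reductive identity component. V.~Serganova, A.~Sherman, and D.~Vaintrob \cite{ssv} define the Sylow subgroups of $G$, prove that they are conjugate, and single out the analogues of $p$-groups, which they call \emph{$0$-groups}. They observe that the matrices
\begin{equation}\label{eq:ssv}
  \begin{pmatrix}A&B\\ \lambda\cdot1&A\end{pmatrix},\qquad A,B\in\gl(n),\ \lambda\in\C,
\end{equation}
define a maximal $0$-subgroup of $\GL(n|n)$ which need not be Sylow.

This raises the question of how far the analogy fails. In \cite[\S1.4]{ssv}, the expectation is formulated that $G$ has only finitely many maximal $0$-subgroups up to conjugacy. Our first result shows that this is false, and locates the failure for the general linear supergroups.

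\begin{ThA}
Let $m\geqslant n\geqslant1$. If $n\leqslant2$, then $\GL(m|n)$ has finitely many conjugacy classes of maximal $0$-subgroups. It has uncountably many if $n=3$ and $m\geqslant8$, or if $n\geqslant4$ and $m\geqslant6$. In the last case, the classes depend on at least
\[
  (n-1)\Bigl(\tbinom m2-n+1\Bigr)-m^2+1
\]
complex parameters.
\end{ThA}

The subgroups used to prove this are odd Abelian and act reducibly on $\C^{m|n}$. One might hope to save the expectation by considering only irreducible subgroups, such as \eqref{eq:ssv}. Our second result determines all of these. It shows that they, too, vary in continuous families.

\begin{ThB}
Let $m+n>1$. Then $\GL(m|n)$ has irreducible $0$-subgroups only if $m=n$. Up to conjugacy and change of parity, the irreducible maximal $0$-subgroups of $\GL(n|n)$ correspond bijectively to the isomorphism classes of the following data:
\begin{enumerate}
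  \item a finite family $(\fs_i,U_i)_{i\in I}$ of simple Lie algebras with finite-dimensional irreducible modules, which may be trivial;
  \item an $r$-dimensional vector space $L$, with distinct lines $(L_j)_{j\in J}$ that span it and are labelled by integers $u_j\geqslant2$;
  \item a number $\varepsilon\in\{0,1,2\}$.
\end{enumerate}
Here, $I$ and $J$ are finite and may be empty, $d=\varepsilon+\sum_i\dim\fs_i$ is required to be even, and
\begin{equation}\label{eq:dim}
  2n=2^{r+d/2}\prod\nolimits_i\dim U_i\prod\nolimits_ju_j.
\end{equation}
The number of classes is infinite if and only if $n$ is even and has at least five prime factors, counted with multiplicity.
\end{ThB}

In particular, every finite configuration of points in a projective space occurs as an invariant of a maximal $0$-subgroup. The first continuous family of irreducible examples appears in $\GL(32|32)$, where the parameter is a cross-ratio.

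The Moduli Theorem leaves eight pairs undecided, namely $(m,3)$ for $3\leqslant m\leqslant7$, and $(4,4)$, $(5,4)$, $(5,5)$. We do not treat the other series of supergroups.

\medskip\noindent
The Sylow theory of supergroups goes back to the detecting subalgebras of B.~Boe, J.~Kujawa, and D.~Nakano \cite{bkn} and to the splitting subgroups of Serganova and Sherman \cite{ss}. The abstract structure of $0$-groups was determined in \cite{ssv}, and we use this result throughout. To our knowledge, the maximal $0$-subgroups have not been studied beyond the example \eqref{eq:ssv}. Finiteness questions for orbits of single odd elements are treated by I.~Entova-Aizenbud and Serganova \cite{es26}. For $\gl(m|n)$, there are finitely many orbits of self-commuting odd elements, so the moduli found here cannot be detected by such elements individually.

Our constructions have classical antecedents. Regular representations of local algebras are a well-known source of maximal commutative matrix algebras \cite{st}, and the moduli of spaces of alternating forms are familiar from M.~Gauger's work on two-step nilpotent Lie algebras \cite{gauger}. The cubic Dirac operator is due to B.~Kostant \cite{kostant} and to A.~Alekseev and E.~Meinrenken \cite{am}. Modules over Takiff superalgebras and their relatives were described in terms of induction by S.-J.~Cheng \cite{cheng}, and maximal subalgebras of tensor type occur in the work of I.~Shchepochkina \cite{shch}. We give direct arguments for what we need from these circles of ideas.

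\medskip\noindent
The paper is organised as follows. Section~\ref{sec:frame} translates the problem into linear algebra and recalls the structure of $0$-groups. In Section~\ref{sec:abelian}, we construct the families of odd Abelian maximal $0$-subgroups (Theorem~\ref{th:abelian}). In Section~\ref{sec:irr}, we introduce the standard subalgebras, show that they contain all irreducible $0$-subalgebras (Proposition~\ref{prop:contain}), and decide which of them are maximal (Proposition~\ref{prop:max}). This proves the Classification Theorem. In Section~\ref{sec:small}, we apply it to obtain the finiteness part of the Moduli Theorem (Theorem~\ref{th:small}).

\section{A linear framework for \texorpdfstring{$0$}{0}-subgroups}\label{sec:frame}

We work over $\C$. Let $V$ be a finite-dimensional super-vector space. Brackets of operators are supercommutators, submodules are graded, and conjugacy refers to the group $\GL(V_\ev)\times\GL(V_\od)$, unless we say otherwise.

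\subsection{Subgroups and subalgebras}

A quasireductive supergroup $O$ with Lie superalgebra $\mathfrak l$ is called \emph{oddly generated} if no proper algebraic subgroup of $O_0$ has a Lie algebra containing $[\mathfrak l_\od,\mathfrak l_\od]$. By \cite[Theorem 1.2]{ssv}, $O$ is a $0$-group if and only if it is oddly generated and $\mathfrak l_\od$ has no non-zero neat element. The super Jacobson--Morozov lemma \cite[Theorem 4.2.1]{es22} shows that the second condition means that $\mathfrak l$ has no subalgebra isomorphic to $\osp(1|2)$. This suggests the following terminology.

\begin{definition}[$0$-subalgebras]
A subalgebra $\fo\subseteq\gl(V)$ is a \emph{$0$-subalgebra} if
\begin{enumerate}
  \item[(Z1)] $\fo_\ev=[\fo_\od,\fo_\od]$, and $V$ is a semisimple $\fo_\ev$-module;
  \item[(Z2)] $\fo$ has no subalgebra isomorphic to $\osp(1|2)$.
\end{enumerate}
\end{definition}

By \cite[\S2.3]{ssv}, the assignment $O\mapsto[\mathfrak l_\od,\mathfrak l_\od]\oplus\mathfrak l_\od$ is a bijection from the $0$-subgroups of $\GL(V)$ onto the $0$-subalgebras of $\gl(V)$. It respects inclusion and conjugacy. From now on, we work with subalgebras.

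\subsection{The structure of \texorpdfstring{$0$}{0}-subalgebras}

According to \cite[Theorem 1.5]{ssv}, every $0$-group is a central extension of the product of a Takiff $0$-supergroup and an odd Abelian supergroup. The Lie superalgebra of the former is $\bigl(\bigoplus_a\fs_a\otimes\C[\xi_a]\bigr)\rtimes\mathfrak d$, where the $\fs_a$ are simple Lie algebras, the $\xi_a$ are odd, and $\mathfrak d$ is a subspace of the span of the $\partial/\partial\xi_a$ that projects onto each coordinate. Decomposing under $\bigoplus_a\fs_a$, we obtain this result in the following form.

\begin{proposition}[Serganova--Sherman--Vaintrob]\label{prop:ssv}
Let $\fo$ be a $0$-subalgebra. Then
\[
  \fo_\ev=\fz\oplus\fs,\quad\fs=\bigoplus\nolimits_{a\in K}\fs_a,\qquad
  \fo_\od=\fe\oplus\fm,\quad\fm=\bigoplus\nolimits_{a\in K}\fm_a,
\]
where $\fz$ is central in $\fo$, the $\fs_a$ are simple ideals of $\fo_\ev$, and $[\fs,\fe]=0$. There are isomorphisms of $\fs$-modules $\fs_a\to\fm_a$, $x\mapsto\bar x$, and non-zero forms $\delta_a\in\fe^*$ such that
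\begin{equation}\label{eq:brackets}
  [e,\bar x]=\delta_a(e)x,\qquad[\fm_a,\fm_b]=0,\qquad[\fm_a,\fm_a]+[\fe,\fe]\subseteq\fz
\end{equation}
for all $e\in\fe$, $x\in\fs_a$, and $a\neq b$.
\end{proposition}

We retain this notation throughout. For $x\in\fo_\od$, we write $x=x_\fe+\sum_a\overline{x_a}$ with $x_\fe\in\fe$ and $x_a\in\fs_a$, and we set $\delta_a(x)=\delta_a(x_\fe)$.

\begin{corollary}\label{cor:crit}
A subalgebra $\fo$ satisfying \textup{(Z1)} is a $0$-subalgebra if and only if all brackets of two elements of $[\fo_\ev,\fo_\od]$ are central. In particular, direct products of $0$-subalgebras, and their images on direct summands of the $\fo$-module $V$, are $0$-subalgebras.
\end{corollary}

\begin{proof}
The condition is necessary by \eqref{eq:brackets}, since $[\fo_\ev,\fo_\od]=\fm$. Conversely, the odd part of a subalgebra $\osp(1|2)$ lies in $[\fo_\ev,\fo_\od]$, and its brackets are not central.
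\end{proof}

\begin{lemma}\label{lem:dich}
Let $\fo$ be a $0$-subalgebra and $x,y\in\fo_\od$. The $\fs_a$-component of $[x,y]$ is $\delta_a(x)y_a+\delta_a(y)x_a$. If $\ff\subseteq\fo_\od$ is a subspace with $[\ff,\ff]\subseteq\fz$, then for each $a$, we have $\delta_a(\ff)=0$, or else $x_a=0$ for all $x\in\ff$.
\end{lemma}

\begin{proof}
The formula follows from \eqref{eq:brackets}. It gives $\delta_a(x)x_a=0$ for all $x\in\ff$, and $\ff$ is not the union of two proper subspaces.
\end{proof}

\section{Families of odd Abelian subgroups}\label{sec:abelian}

In this section, we attach an odd Abelian subalgebra to any space of alternating forms. We then show that it is a maximal $0$-subalgebra unless the space of forms is very special.

\subsection{Regular representations of local superalgebras}

\begin{construction}[the subalgebras $\fv_\Omega$]
Let $U$ be a vector space of dimension $m$, and let $\Omega\subseteq\bigwedge^2U^*$ be a subspace of dimension $k$. Set
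\[
  R=\C\oplus U\oplus\Omega^*,
\]
with $U$ odd and $\Omega^*$ even. Define $uu'\in\Omega^*$ by $(uu')(\omega)=\omega(u,u')$ for $u,u'\in U$, and let all other products in $U\oplus\Omega^*$ be zero. Then $R$ is a local supercommutative algebra, generated by $U$.

Let $V=R$, and let $\fv_\Omega\subseteq\gl(V)$ consist of the multiplications by elements of $U$. We identify $\fv_\Omega$ with $U$. It is odd and Abelian, and hence a $0$-subalgebra. After a change of parity, $\gl(V)=\gl(m|k+1)$.
\end{construction}

We record two properties. First, an operator that supercommutes with $\fv_\Omega$ supercommutes with all multiplications, so it is itself the multiplication by an element of $R$. Second, $\fv_\Omega$ generates $R$ as a unital algebra of operators. Therefore, $\fv_\Omega$ and $\fv_{\Omega'}$ are conjugate if and only if $\Omega$ and $\Omega'$ lie in the same $\GL(U)$-orbit.

\begin{proposition}\label{prop:exc}
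If $\fv_\Omega$ is not a maximal $0$-subalgebra, then one of the following holds:
\begin{enumerate}
  \item There is a non-zero $\lambda\in U^*$ such that $\lambda\wedge U^*\subseteq\Omega$.
  \item There are a simple Lie algebra $\ft$, a linear map $\pi:U\to\ft$, and $\lambda\in U^*$ such that
  \[
    \omega_\varphi(u,u')=\varphi\bigl([\pi u,\pi u']+\lambda(u)\pi u'-\lambda(u')\pi u\bigr)
  \]
  defines an injection $\varphi\mapsto\omega_\varphi$ of $\ft^*$ into $\Omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\fo$ be a $0$-subalgebra properly containing $\fv=\fv_\Omega$. The elements of $\fz$ are semisimple and commute with $\fv$, so they are scalars. No $\fs_a$ commutes with $\fv$, because $R_\ev$ is commutative. By Lemma~\ref{lem:dich}, it follows that
\[
  \fv\subseteq\ff=\{x\in\fo_\od\mid\delta_a(x)=0\text{ for all }a\},
\]
and that brackets in $\ff$ are scalars. Note that a bilinear form on $U$ lies in $\Omega$ if it depends linearly on the product $uu'\in\Omega^*$.

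Suppose that there is some $y\in\ff\setminus\fv$. Then $[y,u]=\lambda(u)$ for some $\lambda\in U^*$, and $\lambda\neq0$ since $y\notin R_\od=\fv$. As $y(1)\in U$ and $U^3=0$, we have
\[
  y(uu')=\lambda(u)u'-\lambda(u')u+uu'y(1)=\lambda(u)u'-\lambda(u')u.
\]
Composing with arbitrary elements of $U^*$, we obtain (1).

Suppose now that $\ff=\fv$. Then $K\neq\varnothing$, since otherwise $\fo_\od=\ff$. Moreover, $\fv$ contains $\fm$ and is normalised by $\fs$. Hence, $\fs$ preserves $\fv(V_\od)=\Omega^*$, and by complete reducibility, it annihilates a vector $w\in1+\Omega^*$. We have $uw=u$ for $u\in U$.

Fix $a\in K$ and $e\in\fe$ with $\delta_a(e)=1$. For $u\in\fv$, we have $[e,u]=\sum_b\delta_b(e)u_b+\lambda(u)$, where $\lambda\in U^*$ vanishes on $\fm$. Therefore,
\begin{align*}
  e(uu')&=[e,u]u'w-u[e,u']w+uu'e(w)\\
  &=\sum\nolimits_b\delta_b(e)\overline{[u_b,u'_b]}+\lambda(u)u'-\lambda(u')u.
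\end{align*}
Put $\ft=\fs_a$ and $\pi u=u_a$. Applying $\varphi\circ\pi$ to this equation, we see that $\omega_\varphi\in\Omega$. The restriction of $\omega_\varphi$ to $\fm_a$ is $\varphi([\cdot,\cdot])$, which is non-zero for $\varphi\neq0$. This gives (2).
\end{proof}

\subsection{Existence of continuous families}

\begin{theorem}\label{th:abelian}
Let $m\geqslant n$, $k=n-1$, and $N=\binom m2$.
\begin{enumerate}
  \item If $n=3$ and $m\geqslant8$, then all $\fv_\Omega$ are maximal $0$-subalgebras of $\gl(m|3)$, and they form uncountably many conjugacy classes.
  \item If $n\geqslant4$ and $m\geqslant6$, then $\fv_\Omega$ is a maximal $0$-subalgebra of $\gl(m|n)$ for all $\Omega$ in a dense open subset of the Grassmannian of $k$-planes in $\bigwedge^2U^*$. The conjugacy classes in this family have codimension at least $k(N-k)-m^2+1>0$. In particular, there are uncountably many.
\end{enumerate}
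\end{theorem}

\begin{proof}
(1) The subspaces of $\Omega$ in Proposition~\ref{prop:exc} have dimension $m-1$ or $\dim\ft\geqslant3$. So neither case can occur for $k=2$. Choose a basis $\eta_1,\dotsc,\eta_m$ of $U^*$ and distinct numbers $t_1,\dotsc,t_4$. Let $\Omega$ be spanned by
\[
  \omega_1=\sum_{p=1}^4\eta_{2p-1}\wedge\eta_{2p},\qquad\omega_2=\sum_{p=1}^4t_p\,\eta_{2p-1}\wedge\eta_{2p}.
\]
The projective line $\mathbb P(\Omega)$ has exactly four points of rank less than $8$, given by $\omega_2-t_p\omega_1$. Their cross-ratio, up to permutations, is an invariant of the $\GL(U)$-orbit of $\Omega$. It takes uncountably many values.

(2) The Grassmannian has dimension $k(N-k)$. For $q\leqslant k$, the $k$-planes containing a given $q$-plane form a subvariety of codimension $q(N-k)$. Since $k\leqslant m-1$ and $m\geqslant6$, we have
\[
  N-k\geqslant\tfrac12(m-1)(m-2)>\tfrac43m.
\]
In case (1) of Proposition~\ref{prop:exc}, the $q$-plane depends on at most $m$ parameters, and $q=m-1$. In case (2), there are finitely many possibilities for $\ft$, the $q$-plane depends on at most $qm+m$ parameters, and $q=\dim\ft\geqslant3$. In both cases, the number of parameters is less than $q(N-k)$. Hence, the $\Omega$ for which $\fv_\Omega$ is not maximal lie in a proper closed subset.

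The $\GL(U)$-orbits have dimension at most $m^2-1$. As $3\leqslant k\leqslant N/2$, we find that
\[
  k(N-k)-m^2+1\geqslant3(N-3)-m^2+1=\tfrac12(m^2-3m-16)>0.
\]
Finally, an irreducible complex variety is not a countable union of constructible subsets of smaller dimension.
\end{proof}

\section{Irreducible \texorpdfstring{$0$}{0}-subgroups}\label{sec:irr}

We now turn to the Classification Theorem. We define the standard subalgebras in Subsection~\ref{subs:std}, reduce the classification to them in Subsection~\ref{subs:red}, and examine the inclusions among them in Subsection~\ref{subs:max}.

\subsection{Standard subalgebras}\label{subs:std}

For a vector space $F$ with a non-degenerate symmetric form, let $\Cl(F)$ be its Clifford superalgebra, normalised by $[f,f']=(f,f')$.

Let $\ft$ be a simple Lie algebra with a non-degenerate invariant form and an orthonormal basis $(x_p)$. Write $\bar x$ for $x\in\ft$, considered as an element of $\Cl(\ft)$. Let $\sigma:\ft\to\Cl(\ft)$ be the spin homomorphism, so that $[\sigma(x),\bar y]=\overline{[x,y]}$. A suitable multiple $\gamma\in\Cl(\ft)$ of the Cartan three-form is invariant and satisfies $[\gamma,\bar x]=\sigma(x)$.

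Suppose that $\Cl(\ft)$ acts on $V$, and that $\rho$ is a representation of $\ft$ by even operators commuting with this action. The \emph{cubic Dirac operator} \cite{kostant,am} is
\[
  D=\sum\nolimits_p\rho(x_p)\bar x_p+\gamma.
\]
It satisfies
\begin{equation}\label{eq:dirac}
  [D,\bar x]=\rho(x)+\sigma(x),\qquad[D,\rho(x)+\sigma(x)]=0.
\end{equation}
It follows that $[D^2,\bar x]=[D,[D,\bar x]]=0$. Thus, $D^2$ commutes with $\Cl(\ft)$ and with $\rho(\ft)$.

\begin{construction}[standard subalgebras]\label{cons:std}
Let $I$ and $J$ be disjoint finite sets, and suppose that we are given:
\begin{enumerate}
  \item for $i\in I$, a simple Lie algebra $\fs_i$ with a non-degenerate invariant form, and an irreducible representation $(\rho_i,U_i)$;
  \item a vector space $E$ with a non-degenerate symmetric form;
  \item for $j\in J$, a vector space $U_j$ of dimension at least $2$ and a non-zero $\ell_j\in E$.
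\end{enumerate}
We require that the $\ell_j$ be pairwise non-proportional and span a totally isotropic subspace $L$, and that the orthogonal sum $F=E\oplus\bigoplus_i\fs_i$ have positive even dimension. We set $\varepsilon=\dim L^\perp/L$, where $L^\perp$ is taken in $E$.

Let $S$ be an irreducible $\Cl(F)$-module, so that $\Cl(F)=\End(S)$, and put
\[
  V=\bigotimes\nolimits_{a\in I\cup J}U_a\otimes S.
\]
For $i\in I$, embed $\fs_i$ in $\gl(V)$ by $\rho_i+\sigma_i$, let $\fm_i\subseteq F$ be the copy of $\fs_i$, and let $D_i$ be the Dirac operator. For $j\in J$, let $\fs_j=\sll(U_j)$, $\bar x=x\ell_j$, and $\fm_j=\fs_j\ell_j$. With $\fs=\bigoplus_a\fs_a$ and $\fm=\bigoplus_a\fm_a$, define
\[
  \fe=E\oplus\bigoplus\nolimits_i\C D_i,\qquad\fo=(\C\oplus\fs)\oplus(\fe\oplus\fm).
\]
We call $\fo$ a \emph{standard subalgebra} of $\gl(V)$.
\end{construction}

The associative algebra generated by $\fs$, $\fm$, and $E$ contains $\Cl(F)$ and all $\End(U_a)$, so it is equal to $\End(V)$. We shall repeatedly use the following consequence:
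\begin{equation}\label{eq:schur}
  \text{An operator that supercommutes with $\fs$, $\fm$, and $E$ is a scalar.}
\end{equation}
In particular, each $D_i^2$ is a scalar. Hence, by \eqref{eq:dirac}, the relations \eqref{eq:brackets} hold with $\fz=\C$. Here, $\delta_i$ is the coefficient of $D_i$, while $\delta_j$ equals $(\ell_j,\cdot)$ on $E$ and vanishes on the $D_i$. By Corollary~\ref{cor:crit}, $\fo$ is an irreducible $0$-subalgebra. Observe that the forms $\delta_a$, $a\in I\cup J$, are pairwise non-proportional.

\begin{example}
For $I=\varnothing$, $J=\{j\}$, $U_j=\C^n$, and $\dim E=2$, we recover \eqref{eq:ssv}, up to a change of parity.
\end{example}

We call the pairs $(\fs_i,U_i)$, the lines $L_j=\C\ell_j\subseteq L$ labelled by $u_j=\dim U_j$, and the number $\varepsilon$ the \emph{invariants} of $\fo$. Since $\dim E=2\dim L+\varepsilon$, they satisfy Equation~\eqref{eq:dim}, where $\dim V=n|n$. The terminology is justified as follows.

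\begin{lemma}\label{lem:inv}
Two standard subalgebras are conjugate by an even or an odd isomorphism if and only if their invariants are isomorphic.
\end{lemma}

\begin{proof}
The subalgebra $\fo$ determines $\fs_a$, $\fm_a$, $\fe$, and the lines $\C\delta_a$. We have $a\in I$ exactly if $[\fm_a,\fm_a]\neq0$. For $x\in\fs_i$, the operator $\sigma_i(x)$ is the unique linear combination of the $\bar y\bar z-\bar z\bar y$, $y,z\in\fs_i$, that has the same brackets with $\fm_i$ as $x$. So $\rho_i$ is determined. The modules $U_a$ are the isomorphism types occurring in $V$ under $\rho_i$ and $\fs_j$, respectively. Further, $E=\bigcap_{i\in I}\ker\delta_i\subseteq\fe$, its form is the bracket, and $L_j$ is the line dual to $\delta_j|_E$.

Conversely, rescaling the form on $\fs_i$ or the vector $\ell_j$ does not change $\fo$ up to conjugacy. By Witt's theorem, any linear isomorphism of the spaces $L$ extends to an isometry of the spaces $E$. Finally, $S$ is unique up to isomorphism and change of parity.
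\end{proof}

\subsection{Reduction to standard subalgebras}\label{subs:red}

\begin{proposition}\label{prop:contain}
Let $\dim V>1$. Every irreducible $0$-subalgebra $\fo$ of $\gl(V)$ is contained in a standard subalgebra.
\end{proposition}

\begin{proof}
By Schur's lemma, $\fz$ consists of scalars. Let $I$ be the set of all $a\in K$ with $[\fm_a,\fm_a]\neq0$, and let $J=K\setminus I$.

We begin by constructing the Dirac operators. For $i\in I$, the bracket on $\fm_i$ is a non-zero invariant form, and hence non-degenerate. So $\Cl(\fs_i)$ acts on $V$, and $\rho_i(x)=x-\sigma_i(x)$ is a representation of $\fs_i$ commuting with this action. Let $D_i$ be the associated Dirac operator. It lies in the algebra generated by $\fs_i$ and $\fm_i$, so it supercommutes with $\fs_a$ and $\fm_a$ for $a\neq i$. For $e\in\fe$, put
\[
  e^0=e-\sum\nolimits_{i\in I}\delta_i(e)D_i,
\]
and let $E^0$ be the space of these operators. By \eqref{eq:brackets} and \eqref{eq:dirac}, $E^0$ commutes with $\fs$ and supercommutes with all $\fm_i$, $i\in I$. Hence, it supercommutes with $\rho_i(\fs_i)$ and $D_i$. It follows that $D_i^2$ commutes with $\fo$ and is a scalar, and then that all brackets in $E^0$ are scalars. For $j\in J$ and $x\in\fs_j$, we have $[e^0,\bar x]=\delta_j(e)x$.

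Next, we construct the $\ell_j$. The space $\bigoplus_{j\in J}\fm_j$ is odd Abelian, so its joint kernel in $V$ is non-zero. This kernel is stable under $\fs$. Let $W$ be one of its non-zero isotypic components for $\bigoplus_{j\in J}\fs_j$. Then $W$ is stable under $\fs$, $\fm$, and the $D_i$. For $x\in\fs_j$, $e_1,\dotsc,e_t\in\fe$, and $w\in W$, we compute
\begin{equation}\label{eq:contr}
  \bar x\,e_1^0\dotsm e_t^0w=x\sum_{p=1}^t(-1)^{p-1}\delta_j(e_p)\,e_1^0\dotsm\widehat{e_p^0}\dotsm e_t^0w.
\end{equation}
Thus, the vectors $e_1^0\dotsm e_t^0w$ span an $\fo$-submodule, which must be $V$. In particular, $V$ is isotypic for $\fs_j$. Let $(x_p)$ be a basis of $\fs_j$ that is orthonormal for the Killing form. As $\fs_j$ acts faithfully, $\sum_px_p^2$ is a non-zero scalar $c_j$. Define
\[
  \ell_j=c_j^{-1}\sum\nolimits_px_p\bar x_p.
\]
Equation~\eqref{eq:contr} shows that $\bar x=x\ell_j$ for all $x\in\fs_j$. By its definition, $\ell_j$ commutes with $\fs$, supercommutes with $\fm_a$ for $a\neq j$, and satisfies $[e^0,\ell_j]=\delta_j(e)$. Summing the equations $0=\bar x_p^2=x_p^2\ell_j^2$ gives $\ell_j^2=0$. Hence, $[\ell_j,\ell_{j'}]=0$ for all $j,j'\in J$.

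Let $E=E^0+\sum_j\C\ell_j$. The bracket is a symmetric form on $E$, and the $\ell_j$ span a totally isotropic subspace. An element of the radical of this form supercommutes with $\fo$ and has square zero, so it vanishes by irreducibility. Thus, $F=E\oplus\bigoplus_{i\in I}\fm_i$ is non-degenerate. It is non-zero, since otherwise $\fo=0$.

The action of $\Cl(F)$ commutes with the actions of the $\rho_i(\fs_i)$ and the $\fs_j$, and together they generate an algebra containing $\fo$. Therefore, $V=\bigotimes_aU_a\otimes S$, with irreducible modules $U_a$ and $S$. If $\dim F$ is odd, then $S$ has an odd endomorphism with square $1$ that supercommutes with $F$, and we adjoin it to $E$. Finally, we merge all indices $j$ for which the lines $\C\ell_j$ coincide, replacing the corresponding $U_j$ by their tensor product. This yields data as in Construction~\ref{cons:std}, and the resulting standard subalgebra contains $\fo_\od$, and hence $\fo$.
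\end{proof}

\subsection{Maximality}\label{subs:max}

\begin{proposition}\label{prop:max}
A standard subalgebra $\fo$ is a maximal $0$-subalgebra if and only if $\varepsilon\leqslant2$.
\end{proposition}

\begin{proof}
If $\varepsilon\geqslant3$, then $L^\perp$ contains a non-degenerate subspace $P$ of dimension $3$. Identify $P$ with $\sll(2)$, replace $E$ by the orthogonal complement of $P$, and adjoin to $I$ the pair consisting of $\sll(2)$ and its trivial module. The new standard subalgebra contains $\fo$ properly.

Conversely, let $\varepsilon\leqslant2$, and let $\fo'$ be a $0$-subalgebra containing $\fo$. By Proposition~\ref{prop:contain}, we may assume that $\fo'$ is standard. We mark its data by primes, and we denote by $p_b$ the projection of $\fo'_\ev$ onto $\fs'_b$. Since $\fs$ is perfect, we have $\fs\subseteq\fs'$, and hence $\fm=[\fs,\fo_\od]\subseteq\fm'$. We shall use the identity
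\begin{equation}\label{eq:ell}
  [x,\ell'_b]=\delta'_b(x),\qquad x\in\fo'_\od,\ b\in J'.
\end{equation}

\emph{Step 1. We may assume that $\delta'_b(\fe)\neq0$ for all $b$.} Suppose that $\delta'_b$ vanishes on $\fe$, and hence on $\fo_\od$. By \eqref{eq:ell} and \eqref{eq:schur}, $b$ cannot lie in $J'$. So $b\in I'$. Then $\rho'_b(\fs'_b)$ commutes with $\fo$, so $U'_b$ is trivial by \eqref{eq:schur}. Remove all such $b$ from $I'$, and adjoin the spaces $\fm'_b$ to $E'$. This gives a standard subalgebra $\fo''$ with $\fo\subseteq\fo''\subseteq\fo'$. If some $b$ has been removed, then $\varepsilon''\geqslant\dim\fm'_b\geqslant3$, so that $\fo\neq\fo''$ by Lemma~\ref{lem:inv}. It therefore suffices to prove that $\fo=\fo''$, and we replace $\fo'$ by $\fo''$.

\emph{Step 2. Comparison of the index sets.} By Step~1 and Lemma~\ref{lem:dich}, applied to $\fo'$, we have $\fe\subseteq\fe'$. For $e\in\fe$ and $x\in\fs_a$, taking $\fs'_b$-components in $[e,\bar x]=\delta_a(e)x$ gives
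\[
  \delta'_b(e)\,(\bar x)_b=\delta_a(e)\,p_b(x).
\]
There are two possibilities. Either $p_b(\fs_a)=0$, and $\fm_a$ has no component in $\fm'_b$. Or $p_b$ is injective on $\fs_a$, the form $\delta'_b|_\fe$ is a non-zero multiple of $\delta_a$, and $(\bar x)_b=t_bp_b(x)$ with a constant $t_b\neq0$. In the second case, we say that $b$ \emph{lies over} $a$.

As the $\delta_a$ are pairwise non-proportional, each $b$ lies over at most one $a$. If $b$ lay over none, then $\fs'_b$ would commute with $\fo$, contrary to \eqref{eq:schur}. Also, some $b$ lies over each $a$, since $\fs\subseteq\fs'$.

\emph{Step 3. The indices over $i\in I$.} If $b$ lies over $i$, then $\delta'_b$ vanishes on $E$ and on $\fm$. By \eqref{eq:ell} and \eqref{eq:schur}, this forces $b\in I'$. Let $M$ be the sum of the $\fm'_b$ for all $b$ over $i$. It is a non-degenerate subspace of $F'$, and it contains the non-degenerate subspace $\fm_i$.

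The orthogonal complement $P$ of $\fm_i$ in $M$ supercommutes with $\fm$ and $E$, and $\fs$ acts on it by skew-symmetric maps. Thus, the product of an orthonormal basis of $P$ supercommutes with $\fs$, $\fm$, and $E$. By \eqref{eq:schur}, it is a scalar, so $P=0$. Comparing dimensions, we see that exactly one $b$ lies over $i$, and that $\fs_i=\fs'_b$ and $\fm_i=\fm'_b$.

\emph{Step 4. The indices over $j\in J$.} For $x,y\in\fs_j$, we have $\bar x\bar y=xy\ell_j^2=0$. On the other hand, in $\bigotimes_b\End(U'_b)\otimes\Cl(F')$, we may write
\[
  \bar x=\sum\nolimits_bt_b\,p_b(x)\otimes\ell'_b+1\otimes c(x).
\]
Here, the sum extends over all $b\in J'$ lying over $j$, and $c(x)$ lies in $M'=\bigoplus_{b\in I'}\fm'_b$. The map $c$ is injective if some $b\in I'$ lies over $j$.

Let $x$ and $y$ be linearly independent, and consider the leading term of $\bar x\bar y$ for the Clifford filtration, which lies in $\bigotimes_b\End(U'_b)\otimes\bigwedge^2F'$. Its component along $\bigwedge^2M'$ is $1\otimes c(x)\wedge c(y)$. So no $b\in I'$ lies over $j$. If distinct $b,b'\in J'$ lay over $j$, then its component in $\sll(U'_b)\otimes\sll(U'_{b'})\otimes\bigwedge^2E'$ would be
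\[
  t_bt_{b'}\bigl(p_b(x)\otimes p_{b'}(y)-p_b(y)\otimes p_{b'}(x)\bigr)\otimes\ell'_b\wedge\ell'_{b'}\neq0.
\]
Hence, exactly one $b$ lies over $j$, and $b\in J'$.

Any endomorphism of $U'_b$ commuting with $\fs_j$ commutes with $\fs$, $\fm$, and $E$. By \eqref{eq:schur}, the $\fs_j$-module $U'_b$ is irreducible, and so it is isomorphic to $U_j$. Consequently, $\fs_j=\fs'_b$ and $\fm_j=\fm'_b$. Moreover, $x\ell_j=t_bx\ell'_b$ for all $x\in\fs_j$, whence $\ell_j=t_b\ell'_b$.

\emph{Step 5. Conclusion.} We have shown that $\fs=\fs'$ and $\fm=\fm'$, and that $I$ and $J$ correspond to $I'$ and $J'$. It follows that $E\subseteq E'$, and that $E$ contains all $\ell'_b$. The orthogonal complement of $E$ in $E'$ therefore supercommutes with $\fs$, $\fm$, and $E$, so it is zero by \eqref{eq:schur}. Thus, $\dim\fe=\dim\fe'$, and $\fo=\fo'$.
\end{proof}

\begin{proof}[Proof of the Classification Theorem]
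In Construction~\ref{cons:std}, the even and the odd part of $S$ have the same dimension. So Proposition~\ref{prop:contain} shows that irreducible $0$-subalgebras exist only for $m=n$. All data listed in the theorem arise from this construction, on taking for $E$ the orthogonal sum of $L\oplus L^*$ and a non-degenerate space of dimension $\varepsilon$. The bijection now follows from Propositions~\ref{prop:contain} and~\ref{prop:max} and Lemma~\ref{lem:inv}.

Fix $n$. Equation~\eqref{eq:dim} leaves finitely many possibilities for all the data except the configuration of lines. Configurations of at most three distinct lines form finitely many isomorphism classes. So if the number of classes is infinite, then some datum has $|J|\geqslant4$, and hence $r\geqslant2$. By \eqref{eq:dim}, $n$ is then divisible by twice a product of four integers $u_j\geqslant2$.

Conversely, if $n$ is even and has at least five prime factors, write $n=2u_1u_2u_3u_4$ with $u_j\geqslant2$. Take $I=\varnothing$, $\varepsilon=0$, and four distinct lines in $L=\C^2$. Their cross-ratio distinguishes uncountably many classes.
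\end{proof}

\section{Application: Finiteness in small rank}\label{sec:small}

Together with Theorem~\ref{th:abelian}, the following result completes the proof of the Moduli Theorem.

\begin{theorem}\label{th:small}
If $\dim V_\od\leqslant2$, then $\gl(V)$ has finitely many conjugacy classes of maximal $0$-subalgebras.
\end{theorem}

We first treat the Abelian case. In what follows, we write $P=V_\ev$ and $Q=V_\od$.

\begin{lemma}\label{lem:ab}
If $\dim Q\leqslant2$, then $\gl(V)$ has finitely many conjugacy classes of maximal odd Abelian subalgebras.
\end{lemma}

\begin{proof}
Let $\fv$ be such a subalgebra. Write $x\in\fv$ as a pair $b_x:Q\to P$, $c_x:P\to Q$, so that $b_xc_x=0$ and $c_xb_x=0$. If $b$ or $c$ vanishes identically, then $\fv$ equals $\Hom(P,Q)$ or $\Hom(Q,P)$. Otherwise, both maps are non-zero for generic $x$. This forces $\dim Q=2$, and all $b_x$ and $c_x$ have rank at most one. Recall that in a linear space of maps of rank at most one, the non-zero members have a common kernel or a common image.

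Suppose that the non-zero $b_x$ have a common kernel, or that the non-zero $c_x$ have a common image. Call this line $Q'$. For generic $x$, the image of $c_x$ is the kernel of $b_x$. Hence,
\[
  \fv\subseteq\Hom(Q/Q',P)\oplus\Hom(P,Q')\cong P\oplus P^*.
\]
A subspace of the right-hand side is Abelian exactly if it is totally isotropic for the natural quadratic form. So $\fv$ is maximal isotropic. It is then given by a subspace of $P$ with an alternating form, and these data form finitely many $\GL(P)$-orbits.

In the remaining case, fix a symplectic form $\omega$ on $Q$. We have $b_x=p\otimes\omega(u_x,\cdot)$ and $c_x=u'_x\otimes\varphi$, with non-zero $p\in P$ and $\varphi\in P^*$, and with linear surjections $u,u':\fv\to Q$. The equation $b_xc_x=0$ says that $\omega(u_x,u'_x)=0$ for all $x$. By unique factorisation of polynomials, $u'$ is a constant multiple of $u$. After rescaling $\varphi$, we have $u'=u$, and $\fv$ is determined by $(p,\varphi)$. The equation $c_xb_x=0$ gives $\varphi(p)=0$, and such pairs form a single $\GL(P)$-orbit.
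\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:small}]
Let $\fo$ be a maximal $0$-subalgebra, and decompose $V$ into weight spaces for $\fz$. By Corollary~\ref{cor:crit} and maximality, $\fo$ is the product of its images on these spaces, and each image is maximal. There are finitely many decompositions of $V$ up to conjugacy. We may therefore assume that $\fz$ consists of scalars. If $\fo_\ev=0$, then Lemma~\ref{lem:ab} applies. Two cases remain.

Suppose that $\fs=0$ and $\fz=\C$. Choose $x\in\fo_\od$ with $x^2=1$. We may write $V=W\otimes\C^{1|1}$ and $x=1\otimes\tau$, where $\dim W\leqslant2$, and $\tau,\tau'$ are anticommuting odd involutions of $\C^{1|1}$. Then
\[
  \fo_\od=\C x\oplus(\mathfrak b\otimes\tau'),
\]
where $\mathfrak b\subseteq\End(W)$ is a subspace all of whose elements have scalar square. Such an element is scalar or traceless, so $\mathfrak b\subseteq\C$ or $\mathfrak b\subseteq\sll(W)$. For both $\mathfrak b=\C$ and $\mathfrak b=\sll(W)$, the displayed space has scalar brackets and generates a $0$-subalgebra. By maximality, $\fo$ is one of these two.

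Suppose that $\fs\neq0$. Fix $a\in K$ and $e\in\fe$ with $\delta_a(e)=1$. Let $\pi$ be the projection of $V$ onto a non-trivial isotypic component for $\fs_a$. It commutes with $e$, and so for $x,y\in\fs_a$, the operator
\[
  xy\pi=[e,\bar x]y\pi=[e,\bar xy\pi]
\]
has supertrace zero. The trace form of a non-trivial irreducible module is non-zero. Hence, every such module has the same multiplicity in $P$ as in $Q$. In particular, each $\fs_a$ acts faithfully on $Q$. It follows that $\fs=\sll(2)$, that $Q=\C^2$, and that $P=\C^2\oplus P'$ with $P'$ trivial.

The $\fs$-module $\fo_\od$ has only odd-dimensional constituents, so it has no components in $\Hom(Q,P')$ or $\Hom(P',Q)$. Thus, $V=V'\oplus P'$ as an $\fo$-module, where $\dim V'=2|2$ and $\fo$ annihilates $P'$. A proper non-zero submodule of $V'$ would be a purely even or purely odd copy of $\C^2$. It would be annihilated by $\fo_\od$, and hence by $\fs\subseteq[\fo_\od,\fo_\od]$, which is absurd. So $\fo$ is an irreducible maximal $0$-subalgebra of $\gl(2|2)$. By the Classification Theorem, these form finitely many classes.
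\end{proof}

\end{document}
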